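\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\muc}{\mu_{\mathrm{circ}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[The Circular Law on arbitrary regular digraphs]{The Circular Law on arbitrary regular digraphs: random signs and one continuous weight per vertex}
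\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Put independent random signs on the edges of an arbitrary $d$-regular digraph with $n$ vertices, where $d\ge\log^Cn$. We prove that the rescaled adjacency matrix obeys the Circular Law once we add a random diagonal matrix whose entries have a density and may be as small as $\exp(-d^c)$. No expansion, symmetry or geometry is assumed, and the result extends to doubly stochastic variance profiles. Without the diagonal term the law can fail for $d\le(1-\eps)\log_2n$. The main step is a sharp lower bound for a regularized determinant of the sign matrix, valid simultaneously for all diagonal scalings of its rows and columns.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Circular Law on a prescribed digraph}

The empirical spectral distribution (ESD) of an $n\times n$ matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is $\mu_M=\frac1n\sum_i\delta_{\lambda_i}$. Let $\muc$ be the uniform probability measure on the unit disk. The Circular Law, proved in full generality by Tao and Vu \cite{TV}, says that $\mu_{X/\sqrt n}\to\muc$ when $X$ has iid centered entries of variance one.

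Much work has gone into sparse versions of this theorem in which every vertex has a specified degree. Cook treated dense random regular digraphs with iid edge weights \cite{CookW}, and then unweighted random $d$-regular digraphs with $d\ge\log^Cn$ \cite{Cook}. Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY} reached all $d\to\infty$. He and Huang \cite{HH} recently proved the oriented Kesten--McKay law for fixed $d$. In all of these results the digraph is random, and its expansion is an essential input.

One would like to know whether regularity alone is enough. That is, we fix an \emph{arbitrary} $d$-regular digraph and randomize only the weights on its edges. This question contains the Circular Law for band matrices, studied in \cite{JJLO,Tik,Han}. The recent paper of Han \cite{Han} includes discrete entries for periodic band geometries. For arbitrary doubly stochastic variance profiles the closest result is due to Han and Song \cite{HS}. They prove the Circular Law whenever the largest variance tends to zero, under a hypothesis on the entry law. That hypothesis necessarily excludes random signs, as Proposition \ref{prop:example} below shows.

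Discrete weights meet a real obstruction. A regular digraph can have bottlenecks, through which a few edges carry all directed cycles that visit most of the vertices. Exact cancellations at the bottlenecks can then move almost all eigenvalues to the origin. Our main result says that random signs nevertheless produce the Circular Law on every regular digraph of poly-logarithmic degree, provided that one entry in each row receives a very small continuous perturbation.

Throughout, $S=(s_{xy})$ is an $n\times n$ doubly stochastic matrix with zero diagonal and $\max s_{xy}\le1/d$. The variables $\xi_{xy}$ are independent and centered, with $|\xi_{xy}|=1$. We put
\begin{equation}\label{def:W}
W=\big(\sqrt{s_{xy}}\,\xi_{xy}\big)_{x,y\in[n]}.
\end{equation}
The basic example is $S=A/d$, where $A$ is the adjacency matrix of a $d$-regular digraph without loops, and the $\xi_{xy}$ are uniform signs. We also fix a random variable $g$ with $\E|g|^2<\infty$ and with a bounded density on $\R$ or on $\C$.

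\begin{theorem}[Circular Law]\label{thm:main}
Assume $d\ge\log^{500}n$. Let $\varpi$ be any permutation of $[n]$. Let $N$ be independent of $W$, with iid copies of $g$ in the positions $(x,\varpi(x))$ and zeros elsewhere. If
\[
\exp(-d^{1/1000})\le\sigma_n\to0,
\]
then $\mu_{W+\sigma_nN}\to\muc$ weakly in probability.
\end{theorem}

We have not tried to optimize the exponents. A \emph{cycle cover} of a digraph is a set of edges containing exactly one edge into and one edge out of each vertex. Every regular digraph has one, by K\H onig's theorem.

\begin{cor}\label{cor:graph}
For each $n$ take any $d$-regular digraph on $n$ vertices without loops, with $d\ge\log^{501}n$, and give its edges independent uniform signs. Make either one of the following changes, using independent copies of $g$.
\begin{enumerate}
\item Add a loop with weight distributed as $g$ at each vertex.
\item Replace the signs on one fixed cycle cover by weights distributed as $g$.
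\end{enumerate}
Then the ESD of the weighted adjacency matrix divided by $\sqrt d$ converges to $\muc$ in probability.
\end{cor}

\begin{proof}
For (1) take $\varpi$ to be the identity and $\sigma_n=d^{-1/2}$. For (2) apply Theorem \ref{thm:main} to the $(d-1)$-regular digraph left after removing the cycle cover, with $\sigma_n=(d-1)^{-1/2}$.
\end{proof}

For random digraphs it is enough that $d\to\infty$. For prescribed digraphs with random signs this is false.

\begin{prop}[Failure at logarithmic degree]\label{prop:example}
Fix $\eps>0$. Let $d\to\infty$ be an even divisor of $n$ with $d\le(1-\eps)\log_2n$. There are $d$-regular digraphs on $n$ vertices such that, with independent uniform signs on the edges, $(1-o(1))n$ eigenvalues are equal to zero with probability $1-o(1)$.
\end{prop}

\begin{remark}\label{rmk:noise}
Small \emph{dense} noise is a well-known device for regularizing the spectrum \cite{Sn,GWZ}. It adds an edge between every pair of vertices, and so removes all bottlenecks. A diagonal perturbation adds no such edges. For instance, it leaves the eigenvalues of a Jordan block near zero. In particular, Theorem \ref{thm:main} is false for weights that can vanish, even at polynomial degree; see Remark \ref{rmk:zero}.
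\end{remark}

We have not been able to remove the perturbation entirely, and the following remains open.

\begin{conjecture}
For uniform signs and $d\ge\log^Cn$, Theorem \ref{thm:main} holds with $\sigma_n=0$.
\end{conjecture}

\subsection{Determinants under diagonal scaling}

By Girko's method, the task is to bound $|\det(W+\sigma_nN-z)|$ from below. This is usually done through the smallest singular value. On an arbitrary digraph, however, the standard estimates cannot exclude many exponentially small singular values. They arise when the matrix resembles a long chain with a one-sided drift, and such a drift is detected by diagonal scalings of the rows and columns. We therefore prove a lower bound that holds for all scalings at once. It concerns $W$ alone, with no perturbation.

\begin{theorem}[Uniform lower bound under scaling]\label{thm:scaling}
Assume $d\ge\log^{500}n$, fix $0<|z|<1$, and put $\delta=d^{-1/500}$ and $M=W-z$. With probability $1-O(n^{-9})$, for all $a,b\in(0,\infty)^n$,
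\begin{equation}\label{eq:scaling}
\det\big(\diag(b)+M^*\diag(a)M\big)\ge e^{n(|z|^2-1)-o(n)}\prod_{x}a_x^{1-\delta}\prod_yb_y^{\delta}.
\end{equation}
The $o(n)$ term depends only on $n$, $d$ and $z$.
\end{theorem}

The constant $|z|^2-1$ is optimal: it is twice $\int\log|z-\lambda|\,d\muc(\lambda)$. The left side of \eqref{eq:scaling} is a real stable polynomial in $(a,b)$, and \eqref{eq:scaling} bounds its \emph{capacity} in the sense of Gurvits \cite{Gur}. An inequality of Anari and Oveis Gharan \cite{AOG}, related to work of Straszak and Vishnoi \cite{SV}, turns this into a large minor whose missing rows and columns are paired in any prescribed way. For the identity pairing we obtain a second statement with no perturbation.

\begin{cor}\label{cor:minor}
Under the assumptions of Theorem \ref{thm:scaling}, with probability $1-O(n^{-9})$ there is a set $R\subset[n]$, depending on $z$, with $|R|=o(n)$ and
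\[
\tfrac1n\log\big|\det(W_{R^c,R^c}-z)\big|=\tfrac12(|z|^2-1)+o(1).
\]
\end{cor}

\subsection{Overview of the paper}

We write a scaling as $e^h$, where $h$ is a function on the rows and columns. The logarithm of the regularized determinant is convex in $h$, and Section \ref{sec:det} shows that it is strictly convex in a quantitative sense. So we want to compute its gradient at $h=0$. A local law gives each coordinate of the gradient with a small error. This is not enough, because $h$ is unbounded and the errors can accumulate across a bottleneck.

In Section \ref{sec:cut} we cut the range of $h$ into windows and treat each window separately. The part of the matrix that matters in a window consists of the edges touching a small set of vertices, together with a block in which all degrees are low. Section \ref{sec:reg} supplies the two probabilistic inputs for this. The first is a local law for the edges touching \emph{any} set $D$, with total error $o(|D|)$. The second is a norm bound for all blocks of low degree. The assumption $|\xi_{xy}|=1$ enters in the local law and in the treatment of the low-degree block.

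In Section \ref{sec:main} we deduce Theorems \ref{thm:scaling} and \ref{thm:main} and Corollary \ref{cor:minor}. Proposition \ref{prop:example} is proved in Section \ref{sec:example}.

\subsection{Notation}

We fix $z$ with $0<|z|<1$ and take $n$ sufficiently large. Constants $C,c$ and implied constants may depend on $z$ and on the law of $g$. We set
\[
\omega=d^{1/500}\ge\log n .
\]
The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. The submatrix of $Y$ with rows in $A$ and columns in $B$ is $Y_{A,B}$.

It is convenient to view a matrix as a weighted bipartite graph. Its vertex set $V$ is the disjoint union of the $n$ rows and the $n$ columns. The letter $x$ denotes a row, $y$ a column, and $v,w$ vertices of either kind. An \emph{edge} is any pair $e=(x,y)$. The \emph{partner} $\bar v$ of $v$ is the vertex of the other kind with the same index, and the edge joining partners is \emph{diagonal}. For $h:V\to\R$ we write $\nabla h(x,y)=h(y)-h(x)$. The matrix $Y^h$ has entries $Y_ee^{\nabla h(e)/2}$, and $\nabla h\cdot Y$ has entries $\nabla h(e)Y_e$.

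\section{The regularized determinant}\label{sec:det}

This section is deterministic. For a matrix $Y$ with at most $n$ rows and $n$ columns, put
\[
F(Y)=\log\det(I+YY^*)=\log\det(I+Y^*Y).
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Multiplying a row or a column of $Y$ by a number in $[0,1]$ does not increase $F$. Multiplying it by $\sqrt\lambda$, with $0<\lambda\le1$, decreases $F$ by at most $\log(1/\lambda)$.
\item $F(Y)\le F(Y_{A,B})+\sum_{e\notin A\times B}|Y_e|^2$. In particular $F(Y)\le\|Y\|_{\HS}^2$.
\item $|F(Y+E)-F(Y)|\le\sqrt n\,\|E\|_{\HS}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoining a column $u$ to $Y$ increases $F$ by $\log(1+u^*(I+YY^*)^{-1}u)$, and similarly for a row. This gives (1) and (2). The derivative of $F$ in the direction $E$ is $2\Re\tr(Y^*(I+YY^*)^{-1}E)$, and $\|Y^*(I+YY^*)^{-1}\|\le\frac12$. This gives (3).
\end{proof}

For an $n\times n$ matrix $Y$ define
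\[
\pi_x(Y)=1-(I+YY^*)^{-1}_{xx},\qquad \pi_y(Y)=1-(I+Y^*Y)^{-1}_{yy},
\]
and
\[
L_Y(h)=\sum_y\pi_y(Y)h(y)-\sum_x\pi_x(Y)h(x).
\]
Note that $L_Y$ vanishes on constant functions.

\begin{lemma}[Strict convexity and stability]\label{lem:convex}
Let $h:V\to\R$.
\begin{enumerate}
\item If $\|Y\|\le\Lambda$ with $\Lambda\ge1$, then
\[
F(Y^h)\ge F(Y)+L_Y(h)+\frac1{100\Lambda^4}\sum_e|Y_e|^2\big(|\nabla h(e)|-1\big)_+ .
\]
\item For all $Y$ and $E$,
\[
|L_{Y+E}(h)-L_Y(h)|\le2\|E\|_{\HS}\big(\|\nabla h\cdot Y\|_{\HS}+\|\nabla h\cdot E\|_{\HS}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\binom{I}{Y^*}$, a $2n\times n$ matrix with rows indexed by $V$, and let $\Pi=\Pi(Y)$ be the orthogonal projection onto its range. We identify functions on $V$ with diagonal matrices. Then
\[
F(Y^h)=\log\det(Z^*e^hZ)-\sum_xh(x).
\]
The derivative at $h=0$ in the direction $u$ is $\tr(u\Pi)-\sum_xu(x)=L_Y(u)$. The second derivative in the directions $u,u'$ is
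\begin{equation}\label{eq:hess}
\tr(\Pi uu')-\tr(\Pi u\Pi u')=\frac12\sum_{v,w}|\Pi_{vw}|^2(u(v)-u(w))(u'(v)-u'(w)).
\end{equation}
At a general point $h$ the same formula holds with $\Pi(Y^h)$. For $u=u'$ it equals $\|(I-\Pi)u\Pi\|_{\HS}^2$.

The range of $I-\Pi$ is the range of $Z'=\binom{-Y}{I}$, and $Z'^*uZ=(\nabla u\cdot Y)^*$. The singular values of $Z$ and $Z'$ lie between $1$ and $(1+\|Y\|^2)^{1/2}$. Hence
\begin{equation}\label{eq:comm}
\frac{\|\nabla u\cdot Y\|_{\HS}}{1+\|Y\|^2}\le\|(I-\Pi)u\Pi\|_{\HS}\le\|\nabla u\cdot Y\|_{\HS}.
\end{equation}

For (1), put $J(u)=F(Y^u)-F(Y)-L_Y(u)$. If $u$ and $u'$ are non-decreasing functions of $h$, then \eqref{eq:hess} is non-negative at every base point. Integrating it gives $J(u+u')\ge J(u)+J(u')$. Up to a constant, $h$ is a finite sum of the functions $u_j=\min((h-j)_+,1)$, $j\in\Z$. Therefore $J(h)\ge\sum_jJ(u_j)$.

For $0\le t\le1$ we have $\|Y^{tu_j}\|^2\le e\Lambda^2$, and each squared entry of $Y^{tu_j}$ is at least $1/e$ times that of $Y$. Taylor's formula and \eqref{eq:comm} give
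\[
J(u_j)\ge\frac{\|\nabla u_j\cdot Y\|_{\HS}^2}{2e(1+e\Lambda^2)^2}\ge\frac{\|\nabla u_j\cdot Y\|_{\HS}^2}{100\Lambda^4}.
\]
For each edge, the numbers $|\nabla u_j|$ sum to $|\nabla h|$, and at most two of them differ from $0$ and $1$. Since $t^2\ge t-\frac14$, we get $\sum_j|\nabla u_j|^2\ge(|\nabla h|-1)_+$. This proves (1).

For (2), differentiate along $Y_t=Y+tE$. We have $\dot\Pi=T+T^*$ with $T=(I-\Pi)\dot Z(Z^*Z)^{-1}Z^*$. Here $T=(I-\Pi)T\Pi$ and $\|T\|_{\HS}\le\|E\|_{\HS}$. So $|\tr(h\dot\Pi)|\le2\|E\|_{\HS}\|\nabla h\cdot Y_t\|_{\HS}$ by \eqref{eq:comm}. Now integrate over $t\in[0,1]$.
\end{proof}

\section{Regularity properties of the random weights}\label{sec:reg}

\subsection{A local law near every set of vertices}

For $p\in(0,|z|^2)$ define
\begin{equation}\label{eq:param}
r=\frac{p(1-p)}{|z|^2},\qquad\delta=1-p-r=(1-p)\Big(1-\frac p{|z|^2}\Big),\qquad\eta=\frac\delta{\sqrt r}.
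\end{equation}
As $p$ increases, $\delta$ decreases from $1$ to $0$ and $\eta$ decreases from $\infty$ to $0$. In this subsection $p$ is any value with $\delta\ge1/\omega$.

Give each diagonal edge the weight $q_e=p$, and each other edge $e=(x,y)$ the weight $q_e=rs_{xy}$. The weights at each vertex sum to $1-\delta$. For $D\subset V$, let $E(D)$ be the set of edges with at least one endpoint in $D$, and put
\[
q_D(v)=\sum_{e\in E(D),\ e\ni v}q_e,\qquad\delta_D(v)=1-q_D(v).
\]
Then $\delta_D(v)\ge\delta$, with equality for $v\in D$. With $M=W-z$, define the matrix $Y_D$ by
\begin{equation}\label{def:YD}
Y_D(x,y)=\frac{\sqrt r\,M_{xy}}{\sqrt{\delta_D(x)\delta_D(y)}}\quad\text{for }(x,y)\in E(D),
\end{equation}
with all other entries zero. We write $Y=Y_V=M/\eta$.

Since $|\xi_{xy}|=1$, the moduli of these entries are not random. We have $r|M_e|^2=q_e$ off the diagonal and $r|M_e|^2=p(1-p)$ on it. If a diagonal edge lies in $E(D)$, then $\delta_D\le1-p$ at both of its endpoints. It follows that
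\begin{equation}\label{eq:size}
q_e\le|Y_D(e)|^2\le|Y_e|^2\le\omega^2q_e\qquad(e\in E(D)).
\end{equation}

\begin{lemma}[Local law]\label{lem:local}
With probability $1-O(n^{-10})$, for every $D\subset V$,
\[
\Xi_D:=\sum_{v\in V}|\pi_v(Y_D)-q_D(v)|\le d^{-1/4}|D|.
\]
\end{lemma}

The set $E(D)$ may touch far more than $|D|$ vertices, so we need an error at $v$ that is proportional to $q_D(v)$. The proof uses the recursion familiar from the monomer--dimer model \cite{HL}, together with a contraction in the hyperbolic metric, as in the theory of quadratic vector equations \cite{AEK}.

\begin{proof}
Fix a nonempty set $D$ and let $H=\left(\begin{smallmatrix}0&Y_D\\Y_D^*&0\end{smallmatrix}\right)$. For $U\subset V$, let $G^U$ be the inverse of the matrix obtained from $I+\ii H$ by deleting the rows and columns in $U$. Then $\|G^U\|\le1$. Put $g_v^U=G^U_{vv}$ and $\rho_{vw}=|H_{vw}|^2$. We have
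\[
g_v^\emptyset=1-\pi_v(Y_D),\qquad\sum_w\rho_{vw}\le\omega^2q_D(v),\qquad\rho_{vw}\le\omega^2/d\quad(w\ne\bar v).
\]
The numbers $g_v^U$ are real. By Schur's formula they lie in $[(1+\omega^2)^{-1},1]$.

\emph{Step 1: an approximate recursion.} Let $w\ne w'$ be vertices of the same kind, outside $U$. We use the identity
\[
G^U_{ww'}=-\ii\,g_w^U\sum_{u\notin U}H_{wu}G^{U\cup\{w\}}_{uw'}.
\]
The entries $H_{wu}$ with $u\ne\bar w$ are centered, independent, and independent of $G^{U\cup\{w\}}$. So their part of the sum has second moment at most $\omega^2/d$. In the term $u=\bar w$, expand $G^{U\cup\{w\}}_{\bar ww'}$ at $\bar w$ by the same identity. This time there is no diagonal edge, so its second moment is at most $\omega^2/d$. Thus $\E|G^U_{ww'}|^2\le4\omega^4/d$.

Schur's formula now gives, for $v\notin U$,
\begin{equation}\label{eq:rec}
\frac1{g_v^U}=1+\sum_{w\notin U}\rho_{vw}\,g_w^{U\cup\{v\}}+\mathcal E,\qquad\mathcal E=\sum_{w\ne w'}H_{vw}G_{ww'}^{U\cup\{v\}}H_{w'v}.
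\end{equation}
Terms of $\mathcal E$ belonging to different unordered pairs $\{w,w'\}$ are orthogonal in $L^2$. Hence
\begin{equation}\label{eq:err}
\|\mathcal E\|_{L^2}\le C\omega^4q_D(v)\,d^{-1/2}.
\end{equation}

\emph{Step 2: its deterministic solution.} Put $m_v^U=\delta_D(v)/(1-p)$ if $\bar v\in U$ and the diagonal edge at $v$ lies in $E(D)$. Otherwise put $m_v^U=\delta_D(v)$. Then $\delta\le m_v^U\le1$. We claim that
\begin{equation}\label{eq:recm}
\frac1{m_v^U}=1+\sum_{w\notin U}\rho_{vw}\,m_w^{U\cup\{v\}}+\mathcal E',\qquad|\mathcal E'|\le\frac{2\omega^2|U|}d .
\end{equation}
For $U=\emptyset$, each edge $e\in E(D)$ at $v$, diagonal or not, contributes exactly $q_e/\delta_D(v)$ to the sum. So the right side is $1/\delta_D(v)$, with $\mathcal E'=0$. Deleting $\bar v$ removes the contribution $p/\delta_D(v)$ of the diagonal edge, if that edge is present, in agreement with the definition of $m_v^U$. Apart from this, $U$ affects at most $2|U|$ terms, each of size at most $\omega^2/d$. This proves \eqref{eq:recm}.

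\emph{Step 3: contraction.} Let $\Delta_v^U=|g_v^U-m_v^U|/\sqrt{g_v^Um_v^U}$, which is at most $2\omega$. Fix $v$ and $U$ with $|U|\le\omega^3$. We drop the superscripts, which are $U$ at $v$ and $U\cup\{v\}$ at $w$. Subtracting \eqref{eq:recm} from \eqref{eq:rec} and applying the Cauchy--Schwarz inequality,
\[
\Delta_v=\sqrt{g_vm_v}\,\Big|\frac1{g_v}-\frac1{m_v}\Big|
\le\Big(g_v\sum_w\rho_{vw}g_w\Big)^{1/2}\Big(m_v\sum_w\rho_{vw}m_w\Delta_w^2\Big)^{1/2}+|\mathcal E|+|\mathcal E'|.
\]
The first factor is at most $1+|\mathcal E|$. The coefficients $m_v\rho_{vw}m_w$ are deterministic, and their sum is at most $1-m_v+|\mathcal E'|\le1-1/(2\omega)$. Therefore
\[
\|\Delta_v^U\|_{L^2}\le\Big(1-\frac1{4\omega}\Big)\max_w\|\Delta_w^{U\cup\{v\}}\|_{L^2}+C\omega^5d^{-1/2}.
\]
Iterating $\lfloor\omega^3\rfloor$ times and using $\omega\ge\log n$, we get $\|\Delta_w^U\|_{L^2}\le C\omega^6d^{-1/2}$ whenever $|U|\le1$.

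We subtract \eqref{eq:recm} from \eqref{eq:rec} once more, now with $U=\emptyset$, where $\mathcal E'=0$. With \eqref{eq:err} this gives
\[
\E|g_v^\emptyset-\delta_D(v)|\le C\omega^8q_D(v)\,d^{-1/2}.
\]
Since $\sum_vq_D(v)\le2|D|$, we conclude that $\E\,\Xi_D\le\frac12d^{-1/4}|D|$.

\emph{Step 4: concentration.} Regard $\Xi_D$ as a function of the variables $\xi_{xy}$, each ranging over the closed unit disk. It is the maximum, over real diagonal matrices $\tau$ with $\|\tau\|\le1$, of $\Re\tr(\tau G^\emptyset)$ plus a constant depending on $\tau$.

A change $\dot\xi$ of the variables changes $H$ by a Hermitian matrix $\dot H$ of rank at most $2|D|$, with $\|\dot H\|_{\HS}\le2\omega d^{-1/2}\|\dot\xi\|_2$. The first derivative of $\tr(\tau G^\emptyset)$ in this direction is at most $\sqrt{2|D|}\,\|\dot H\|_{\HS}$ in modulus. The second is at most $2\|\dot H\|_{\HS}^2$. Also $\|H\|_{\HS}^2\le2\omega^2|D|$. It follows that $\Xi_D+\|H\|_{\HS}^2$ is convex and $C\omega^2\sqrt{|D|/d}$-Lipschitz.

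The added term is constant when all $|\xi_{xy}|=1$. Talagrand's inequality \cite[Theorem 2.1.13]{Tao} states that a convex $1$-Lipschitz function of independent variables in the unit disk differs from its mean by more than $t$ with probability at most $Ce^{-ct^2}$. Hence
\[
\pr\big(\Xi_D>d^{-1/4}|D|\big)\le C\exp\big(-c\sqrt d\,|D|/\omega^4\big)\le n^{-20|D|}.
\]
A union bound over $D$ completes the proof.
\end{proof}

\subsection{Blocks of low degree}

The next lemma is a standard passage from discrepancy to operator norm; compare \cite{BL}.

\begin{lemma}\label{lem:norm}
With probability $1-O(n^{-10})$ the following holds for all $A,B\subset[n]$ and $\theta>0$. If all row and column sums of $S_{A,B}$ are at most $\theta$, then $\|W_{A,B}\|\le C\sqrt\theta\log^{3/2}n$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality and a union bound, with the stated probability all sets $I,J$ satisfy
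\[
|\mathbf 1_I^{\mathsf T}W\mathbf 1_J|^2\le C(|I|+|J|)\log n\sum_{x\in I,\,y\in J}s_{xy}.
\]
If $I\subset A$ and $J\subset B$, the sum is at most $\theta\min(|I|,|J|)$. So the right side is at most $C\theta|I||J|\log n$.

A non-negative unit vector can be written as $u=\int_0^1\mathbf 1_{\{u>t\}}\,dt$, and
\[
\int_0^1|\{u>t\}|^{1/2}dt=\sum_ju^*_j\big(\sqrt j-\sqrt{j-1}\big)\le C\sqrt{\log n},
\]
where $u^*$ is the decreasing rearrangement of $u$. This bounds the bilinear form of $W_{A,B}$ on non-negative vectors. A complex vector is a combination of four such vectors.
\end{proof}

\section{The lower bound for all scalings}\label{sec:cut}

We now choose $p$ so that $\delta=1/\omega$. Then $p\to|z|^2$, $r\to1-|z|^2$ and $\eta\asymp1/\omega$.

\begin{prop}\label{prop:key}
On the events of Lemmas \ref{lem:local} and \ref{lem:norm}, every $h:V\to\R$ satisfies
\[
F(Y^h)\ge F(Y)+\sum_eq_e\nabla h(e)-\frac n\omega .
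\]
\end{prop}

Fix $h$ and set
\[
\kappa=\omega^{-13},\qquad\theta=\omega^{-64},\qquad K=\omega^{90},\qquad Q=\sum_eq_e|\nabla h(e)|.
\]
Let $t_k=t+kK$ for $k\in\Z$, where the offset $t$ is uniform in $[0,K)$. We write $\E_t$ for the average over $t$. For each $k$ let $h_k=\min(\max(h,t_k),t_{k+1})$, and define
\[
A_k=\{x:h(x)<t_{k+1}\},\quad B_k=\{y:h(y)\ge t_k\},\quad N_k=\{v:t_k\le h(v)<t_{k+1}\}.
\]
Let $Z_k=(Y^{h_k})_{A_k,B_k}$, and let $Y[N_k]$ be the submatrix of $Y$ on the rows and columns in $N_k$. Put $Q_k=\sum_eq_e|\nabla h_k(e)|$. Finally, let $w_k$ be the total $q$-weight of the edges whose endpoints are separated by the level $t_k$ or the level $t_{k+1}$. Then
\begin{equation}\label{eq:sums}
\sum_k\nabla h_k=\nabla h,\qquad\sum_kQ_k=Q,\qquad\sum_k|N_k|=2n,\qquad\E_t\sum_kw_k\le\frac{2Q}K .
\end{equation}

\subsection{Cutting into windows}

\begin{lemma}\label{lem:cut}
$F(Y^h)\ge\E_t\sum_kF(Z_k)-\omega^2(4n+Q)/K$.
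\end{lemma}

\begin{proof}
Let $T_0=\diag(e^{h(x)})$ and $T=Y\diag(e^{h(y)})Y^*$. For a positive semidefinite matrix $T'$ and $\tau>0$, put
\[
f(T',\tau)=\log\det(T_0+T'+\tau)-\log\det(T_0+\tau).
\]
The function $f(T,\tau)$ tends to $F(Y^h)$ as $\tau\to0$, and to $0$ as $\tau\to\infty$. Thus
\[
F(Y^h)=\sum_k\big[f(T,e^{t_k})-f(T,e^{t_{k+1}})\big].
\]
Each bracket is non-decreasing in $T$, because $(T_0+T+\tau)^{-1}$ decreases with $\tau$. In the $k$th bracket we may therefore replace $T$ by
\[
T_k=Y\diag\big(e^{h_k(y)}\mathbf 1_{y\in B_k}\big)Y^*\le T.
\]
Now $f(T_k,\tau)$ is the value of $F$ at the matrix with entries $Y_{xy}e^{h_k(y)/2}(e^{h(x)}+\tau)^{-1/2}$, with $y$ restricted to $B_k$.

First take $\tau=e^{t_k}$ and keep only the rows in $A_k$. The resulting matrix is $Z_k$ with row $x$ multiplied by $(1+e^{-|h(x)-t_k|})^{-1/2}$. By Lemma \ref{lem:basic}(1),
\[
f(T_k,e^{t_k})\ge F(Z_k)-\sum_xe^{-|h(x)-t_k|}.
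\]
Summed over $k$ and averaged over $t$, the last term equals $2n/K$.

Next take $\tau=e^{t_{k+1}}$. By Lemma \ref{lem:basic}(2),
\[
f(T_k,e^{t_{k+1}})\le\sum_{x,y}|Y_{xy}|^2\exp\big(\min(h(y),t_{k+1})-\max(h(x),t_{k+1})\big).
\]
For real $\alpha,\beta$ we have $\int_\R e^{\min(\beta,u)-\max(\alpha,u)}du\le2+|\beta-\alpha|$. By \eqref{eq:size}, the sum over $k$ therefore has average at most $\omega^2(2n+Q)/K$.
\end{proof}

\subsection{A single window}

Put $\psi(u)=u+\kappa(|u|-1)_+$.

\begin{lemma}\label{lem:window}
On the events of Lemmas \ref{lem:local} and \ref{lem:norm}, for all $t$ and $k$,
\begin{equation}\label{eq:window}
F(Z_k)\ge F(Y[N_k])+\sum_eq_e\psi(\nabla h_k(e))-7\omega^{-14}(|N_k|+Q_k)-4\omega^{66}w_k .
\end{equation}
\end{lemma}

\begin{proof}
Call the edges in $A_k\times B_k$ \emph{inner}. Let $D$ consist of $N_k$ and of all vertices at which the inner edges have total $q$-weight at least $\theta$.

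An inner edge with an endpoint outside $N_k$ is counted in $w_k$. So is any edge with exactly one endpoint in $N_k$. Hence
\begin{equation}\label{eq:boundary}
|D\setminus N_k|\le\frac{2w_k}\theta,\qquad\sum_{e\in E(D),\ e\not\subset N_k}q_e\le\frac{3w_k}\theta .
\end{equation}
The inner edges outside $E(D)$ form the block $A'\times B'$, where $A'=A_k\setminus D$ and $B'=B_k\setminus D$. On this block $\nabla h_k=K$. Let $m$ be its total $q$-weight, so that $Km\le Q_k$.

The block contains no diagonal edge, since $p>\theta$. The row and column sums of $S_{A',B'}$ are at most $\theta/r$. Lemma \ref{lem:norm}, applied to this block and to the whole matrix, gives
\begin{equation}\label{eq:norms}
\|Y_{A',B'}\|^2\le\theta\omega^6,\qquad\|Y\|\le\omega^3 .
\end{equation}
We distinguish two cases according to the size of $m$.

\emph{Case 1: $Km>\sqrt\theta\,(|N_k|+Q_k)$.} Here the block alone is enough. By concavity,
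\[
\log(1+e^Ks^2)\ge\frac{s^2}{\theta\omega^6}\log(1+e^K\theta\omega^6)\ge\frac{Ks^2}{2\theta\omega^6}\qquad\text{for }s^2\le\theta\omega^6 .
\]
Apply this to the singular values of $Y_{A',B'}$, whose squares sum to at least $m$ by \eqref{eq:size}. We get
\[
F(Z_k)\ge F(e^{K/2}Y_{A',B'})\ge\frac{Km}{2\theta\omega^6}\ge\tfrac12\omega^{26}(|N_k|+Q_k).
\]
The right side of \eqref{eq:window} is at most $\omega^2|N_k|+2Q_k$, so \eqref{eq:window} holds.

\emph{Case 2: $Km\le\sqrt\theta\,(|N_k|+Q_k)$.} Let $E$ be the matrix given by the formula in \eqref{def:YD} on $A'\times B'$, and zero elsewhere. Put $\widetilde Y=Y_D+E$.

The matrix $\widetilde Y$ is obtained from $Y$ in two steps. We multiply the row or column $v$ by $(\delta/\delta_D(v))^{1/2}\le1$, and then we keep three disjoint rectangles, which together contain all inner edges. Consequently
\[
\|\widetilde Y\|\le3\omega^3,\qquad F(\widetilde Y)\ge F(Y[N_k]),\qquad F(Z_k)\ge F\big((\widetilde Y^{h_k})_{A_k,B_k}\big).
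\]
For the second inequality we used that the multipliers equal $1$ on $N_k$.

Outside $A_k\times B_k$ we have $\nabla h_k\le0$, and the nonzero entries of $\widetilde Y$ there lie on the edges counted in the second part of \eqref{eq:boundary}. So Lemma \ref{lem:basic}(2) and \eqref{eq:size} give
\begin{equation}\label{eq:w1}
F(Z_k)\ge F(\widetilde Y^{h_k})-3\omega^2w_k/\theta .
\end{equation}
By Lemma \ref{lem:convex}(1) and \eqref{eq:size},
\begin{equation}\label{eq:w2}
F(\widetilde Y^{h_k})\ge F(Y[N_k])+L_{\widetilde Y}(h_k)+\kappa\sum_{e\in E(D)}q_e(|\nabla h_k(e)|-1)_+ .
\end{equation}
We have $\|E\|_{\HS}^2\le\omega^2m$ and $\|\nabla h_k\cdot Y_D\|_{\HS}^2\le\omega^2KQ_k$. Since $Km\le Q_k$, Lemma \ref{lem:convex}(2) yields
\begin{equation}\label{eq:w3}
L_{\widetilde Y}(h_k)\ge L_{Y_D}(h_k)-4\omega^2\sqrt{KmQ_k}.
\end{equation}
The function $h_k-t_k$ takes values in $[0,K]$, and $Kd^{-1/4}=\omega^{-35}$. So Lemma \ref{lem:local} gives
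\begin{equation}\label{eq:w4}
L_{Y_D}(h_k)\ge\sum_{e\in E(D)}q_e\nabla h_k(e)-\omega^{-35}\big(|N_k|+2w_k/\theta\big).
\end{equation}
An edge outside $E(D)$ has $\nabla h_k\in\{K,0,-K\}$, and the value $K$ occurs only on $A'\times B'$. Since $\psi(K)\le2K$ and $\psi(-K)\le0$,
\begin{equation}\label{eq:w5}
\sum_{e\in E(D)}q_e\psi(\nabla h_k(e))\ge\sum_eq_e\psi(\nabla h_k(e))-2Km .
\end{equation}
In the present case
\[
2Km+4\omega^2\sqrt{KmQ_k}\le6\omega^2\theta^{1/4}(|N_k|+Q_k)=6\omega^{-14}(|N_k|+Q_k).
\]
Combining this with \eqref{eq:w1}--\eqref{eq:w5} proves \eqref{eq:window}.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:key}}

We sum \eqref{eq:window} over $k$. For a given edge, at most $2+|\nabla h|/K$ of the numbers $\nabla h_k$ are nonzero. Hence
\[
\sum_k\psi(\nabla h_k)\ge\nabla h+\kappa\big(\tfrac12|\nabla h|-2\big).
\]
The sum $\sum_kF(Y[N_k])$ is the value of $F$ at the matrix obtained from $Y$ by erasing all edges between different windows. By Lemma \ref{lem:basic}(3),
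\[
\sum_kF(Y[N_k])\ge F(Y)-\omega\Big(n\sum_kw_k\Big)^{1/2}\ge F(Y)-\frac n{\omega^2}-\omega^4\sum_kw_k .
\]
Now average over $t$ and use \eqref{eq:sums} and Lemma \ref{lem:cut}. We obtain
\[
F(Y^h)\ge F(Y)+\sum_eq_e\nabla h(e)+\kappa\Big(\frac Q2-2n\Big)-\frac n{\omega^2}-C\omega^{-14}(n+Q).
\]
Since $\kappa=\omega^{-13}$, the coefficient of $Q$ is positive. The remaining errors are at most $n/\omega$. \qed

\section{Proofs of the main results}\label{sec:main}

We keep the values of $\delta$ and $\eta$ from Section \ref{sec:cut}. For $\eta'>0$ put
\[
\Phi(\eta')=\frac1n\log\det(\eta'^2+MM^*).
\]

\subsection{Proof of Theorem \ref{thm:scaling}}

\begin{lemma}\label{lem:value}
With probability $1-O(n^{-9})$, uniformly for $\eta'\ge\eta$,
\[
\Phi(\eta')=\log(|z|^2/p')-r'+o(1),
\]
where $p',r'$ correspond to $\eta'$ through \eqref{eq:param}. In particular, $\Phi(\eta')=|z|^2-1+o(1)$ if $\eta\le\eta'\to0$.
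\end{lemma}

\begin{proof}
Write $u=\eta'^{-2}=r'/\delta'^2$. The derivative of $\frac1nF(\sqrt u\,M)$ with respect to $\log u$ is $\frac1n\sum_x\pi_x(\sqrt u\,M)$. Differentiating \eqref{eq:param} shows that the derivative of
\[
f(u)=\log(1-p')-r'-2\log\delta'
\]
with respect to $\log u$ is $1-\delta'$. Both functions vanish as $u\to0$. Both derivatives are increasing, lie in $[0,1]$, and are $O(u)$.

Apply Lemma \ref{lem:local} with $D=V$ at the points of a geometric progression of ratio $1+1/\omega$ in $[1/\omega,\eta^{-2}]$. There are $O(\omega\log\omega)\le n$ such points, and at each of them the two derivatives differ by $O(d^{-1/4})$. By monotonicity,
\[
\tfrac1nF(\sqrt u\,M)=f(u)+O(1/\omega)\qquad(0<u\le\eta^{-2}).
\]
Subtracting $\log u$ gives $\Phi(\eta')=\log((1-p')/r')-r'+o(1)$, which is the claim.
\end{proof}

Let $\mathcal G$ be the intersection of the events in Lemmas \ref{lem:local}, \ref{lem:norm} and \ref{lem:value}. It has probability $1-O(n^{-9})$ and depends only on $W$. For the rest of this section we fix $W\in\mathcal G$.

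By the Cauchy--Binet formula,
\begin{equation}\label{def:P}
P(a,b):=\det\big(\diag(b)+M^*\diag(a)M\big)=\sum_{|I|=|J|}|\det M_{I,J}|^2\prod_{x\in I}a_x\prod_{y\notin J}b_y .
\end{equation}
Given $a,b>0$, define $h$ by $a_x=\eta^{-2}e^{-h(x)}$ and $b_y=e^{-h(y)}$. Then
\[
P(a,b)=e^{F(Y^h)}\prod_yb_y,\qquad\sum_eq_e\nabla h(e)=(1-\delta)\Big(\sum_yh(y)-\sum_xh(x)\Big).
\]
Also $F(Y)=n\Phi(\eta)-2n\log\eta$ and $\eta\le1$. Proposition \ref{prop:key} therefore gives
\begin{equation}\label{eq:cap}
\frac{P(a,b)}{\prod_xa_x^{1-\delta}\prod_yb_y^\delta}\ge e^{F(Y)-n/\omega}\,\eta^{2(1-\delta)n}\ge e^{n\Phi(\eta)-n/\omega}.
\end{equation}
Together with Lemma \ref{lem:value}, this proves Theorem \ref{thm:scaling}. \qed

\subsection{Finding a large minor}

A real polynomial is \emph{real stable} if it does not vanish when all variables lie in the open upper half-plane. For a polynomial $P$ with non-negative coefficients, put $\capa_\alpha(P)=\inf_{u>0}P(u)/\prod_iu_i^{\alpha_i}$.

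\begin{theorem}[Anari and Oveis Gharan \cite{AOG}; see also \cite{GL}]\label{thm:AOG}
Let $P=\sum_TP_Tu^T$ and $P'=\sum_TP'_Tu^T$ be multi-affine real stable polynomials in $m$ variables with non-negative coefficients. For every $\alpha\in[0,1]^m$,
\[
\sum_TP_TP'_T\ge\capa_\alpha(P)\capa_\alpha(P')\prod_{i=1}^m\alpha_i^{\alpha_i}(1-\alpha_i)^{1-\alpha_i}.
\]
\end{theorem}

\begin{lemma}\label{lem:minor}
For every permutation $\varpi$ and every $0<\sigma\le1$ there is a set $R\subset[n]$ with
\[
\sigma^{2|R|}\,|\det M_{R^c,\varpi(R)^c}|^2\ge\exp\big(n\Phi(\eta)-Cn\delta\log(\omega/\sigma)\big).
\]
\end{lemma}

\begin{proof}
The polynomial \eqref{def:P} is multi-affine. It is real stable, being the determinant of a linear combination of positive semidefinite matrices with positive definite sum. The polynomial
\[
P'(a,b)=\prod_x\big(a_x+\delta\sigma^2b_{\varpi(x)}\big)
\]
is also multi-affine and real stable. Let $\alpha$ equal $1-\delta$ on the variables $a_x$, and $\delta$ on the variables $b_y$. Then $\capa_\alpha(P')\ge(\delta\sigma^2)^{\delta n}$, while \eqref{eq:cap} bounds $\capa_\alpha(P)$. By Theorem \ref{thm:AOG},
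\[
\sum_R(\delta\sigma^2)^{|R|}\,|\det M_{R^c,\varpi(R)^c}|^2\ge\exp\big(n\Phi(\eta)-Cn\delta\log(\omega/\sigma)\big).
\]
The claim follows because $\sum_R\delta^{|R|}\le e^{\delta n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minor}]
Apply Lemma \ref{lem:minor} with $\varpi$ the identity and $\sigma=\eta/e$. Taking $a_x=1$ and $b_y=\eta^2$ in \eqref{def:P} shows that
\[
\eta^{2|R|}|\det M_{R^c,R^c}|^2\le e^{n\Phi(\eta)}.
\]
Comparing the two bounds gives $|R|=O(n\delta\log\omega)$. Hence $\eta^{|R|}=e^{-o(n)}$, and the two bounds agree up to a factor $e^{o(n)}$. Now use Lemma \ref{lem:value}.
\end{proof}

\subsection{Adding the perturbation}

Put $\sigma=\sigma_n$ and $U(z)=\frac12(|z|^2-1)$. In this subsection, expectations are taken over the perturbation only.

\begin{prop}\label{prop:det}
Uniformly over $W\in\mathcal G$,
\[
\E\,\Big|\tfrac1n\log|\det(M+\sigma N)|-U(z)\Big|=o(1).
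\]
\end{prop}

\begin{proof}
\emph{An upper bound.} Let $\eta_1=\max(\eta,\sqrt\sigma)$, and let $N'$ be any matrix with entries $\nu_x$ in the positions $(x,\varpi(x))$ and zeros elsewhere. The matrix $T=(\eta_1^2+MM^*)^{-1/2}$ satisfies $\|TM\|\le1$ and $\|T\|\le1/\eta_1$. Weyl's inequality for the singular values of $TM+\sigma TN'$ gives
\begin{equation}\label{eq:upper}
\log|\det(M+\sigma N')|\le\frac n2\Phi(\eta_1)+\sum_x\log\big(1+\sqrt\sigma\,|\nu_x|\big).
\end{equation}
By Lemma \ref{lem:value}, the first term on the right is $nU(z)+o(n)$. For $N'=N$, the second term is non-negative and has mean $o(n)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\E\log|\det(M+\sigma N)|\ge nU(z)-o(n).
\end{equation}
We prove this first for a convenient rotation invariant law, and then exchange the variables one at a time, as in Lindeberg's method.

\emph{One variable.} Let $g^\circ$ have a uniform argument and an independent modulus, with $\log|g^\circ|$ exponential of mean one. For $\alpha,\beta\in\C$, not both zero, write $c=|\beta/\alpha|\in[0,\infty]$. Jensen's formula gives
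\begin{equation}\label{eq:jensen}
\E\log|\alpha+\beta g^\circ|=\begin{cases}\log|\alpha|+c,&c\le1,\\ \log|\beta|+1,&c>1.\end{cases}
\end{equation}
This is at least $\log\max(|\alpha|,|\beta|)$, and its derivative with respect to $\log|\beta|$ is $\min(1,c)$. We claim that
\begin{equation}\label{eq:swap}
\E\log|\alpha+\beta g|\ge\E\log|\alpha+\beta g^\circ|-C\min(1,c).
\end{equation}
The bounded density gives $\pr(|g-w|<\rho)\le C\rho$ for all $w$ and $\rho$, which settles the case $c>1$. For $c\le1$ we may take $\alpha=1$. The event $|\beta g|\le\frac12$ contributes at least $-Cc$ to $\E\log|1+\beta g|$. Its complement has probability at most $Cc^2$, and so contributes at least
\[
-C\int_0^1\min(\rho/c,c^2)\,\frac{d\rho}\rho\ge-Cc .
\]
This proves \eqref{eq:swap}.

\emph{Exchanging the variables.} For $I\subset[n]$ and $\lambda\in\R$, let $\Psi(I,\lambda)=\E\log|\det(M+\sigma N')|$. Here the $\nu_x$ are independent, distributed as $e^\lambda g^\circ$ for $x\in I$ and as $g$ for $x\notin I$. By \eqref{eq:upper} and dominated convergence, there is a number $\overline\Psi=nU(z)+o(n)$ such that $\Psi(I,\lambda)\le\overline\Psi$ for all $I$ and all $\lambda\le1$. Put
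\[
\Gamma(I)=\overline\Psi-\Psi(I,0)\ge0.
\]

The determinant is affine in each $\nu_x$. The coefficient of $\prod_{x\in R}\nu_x$ is $\pm\sigma^{|R|}\det M_{R^c,\varpi(R)^c}$. Applying \eqref{eq:jensen} to one variable after another shows that $\Psi([n],0)$ is at least the logarithm of the modulus of any coefficient. Since $\delta\log(1/\sigma)\le\omega^{-1/2}$, Lemmas \ref{lem:minor} and \ref{lem:value} give $\Gamma([n])=o(n)$.

Now let $I$ be nonempty with $\Gamma(I)<\infty$, and take $\lambda=0$. For $x\in I$, write the determinant as $\alpha_x+\beta_x\nu_x$, and put $k_x=\E\min(1,|\beta_x/\alpha_x|)$. Consider the mean of $\log|\det|$ as a function of the logarithms of separate scale factors for the variables $\nu_x$, $x\in I$. It is convex, because $\log|\det|$ is plurisubharmonic and the law of $g^\circ$ is rotation invariant. By \eqref{eq:jensen}, its partial derivatives at zero are the $k_x$. Hence
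\[
\sum_{x\in I}k_x\le\Psi(I,1)-\Psi(I,0)\le\Gamma(I).
\]
Choose $x\in I$ with the smallest $k_x$. By \eqref{eq:swap},
\[
\Gamma(I\setminus\{x\})\le\Gamma(I)+C\min\Big(1,\frac{\Gamma(I)}{|I|}\Big).
\]
Fix $\eps>0$ and iterate, starting from $I=[n]$. Use the second term in the minimum while $|I|>\eps n$, and the first term afterwards. This gives
\[
\Gamma(\emptyset)\le C\eps^{-C}\,\Gamma([n])+C\eps n .
\]
Since $\eps$ is arbitrary, $\Gamma(\emptyset)=o(n)$. This is \eqref{eq:goal}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}

Let $\mu_n=\mu_{W+\sigma_nN}$ and $u_n(z)=\frac1n\log|\det(W+\sigma_nN-z)|$, and let $\mathbb D$ be the open unit disk. By Proposition \ref{prop:det}, $u_n(z)\to U(z)$ in probability for each $z\in\mathbb D\setminus\{0\}$. Fubini's theorem then gives $\E\int_{\mathbb D}\min(|u_n-U|,1)\to0$.

By Schur's inequality $\sum_i|\lambda_i|^2\le\|W+\sigma_nN\|_{\HS}^2$,
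\[
\|u_n\|_{L^2(\mathbb D)}\le C\int(1+|\lambda|)\,d\mu_n(\lambda)\le C\big(1+n^{-1/2}\|W+\sigma_nN\|_{\HS}\big).
\]
The right side is bounded in probability. Hence $u_n\to U$ in $L^1(\mathbb D)$ in probability.

For smooth $f$ with compact support in $\mathbb D$ we obtain
\[
\int f\,d\mu_n=\frac1{2\pi}\int u_n\,\Delta f\longrightarrow\frac1{2\pi}\int U\,\Delta f=\int f\,d\muc
\]
in probability. The measure $\muc$ has all of its mass in $\mathbb D$, so $\mu_n\to\muc$ weakly in probability. \qed

\section{Proof of Proposition \ref{prop:example}}\label{sec:example}

A \emph{cell} has two halves of $d$ vertices each. It has two marked vertices $u_1,u_2$ in the first half and one marked vertex $w$ in the second. It contains all edges between the two halves, in both directions, except $w\to u_1$ and $w\to u_2$.

Take layers $\mathcal L_1,\dots,\mathcal L_\ell$ of $d$ vertices each, with all edges from $\mathcal L_i$ to $\mathcal L_{i+1}$ for $i<\ell$. Partition $\mathcal L_1$ into pairs. For each $x\in\mathcal L_\ell$ and each pair $\{y_1,y_2\}$, add a \emph{chain} of $m=d\,2^{d+1}$ new cells, joined as follows:
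\begin{itemize}
\item $x$ points to the vertices $u_1,u_2$ of the first cell;
\item the vertex $w$ of each cell points to the vertices $u_1,u_2$ of the next cell;
\item the vertex $w$ of the last cell points to $y_1$ and $y_2$.
\end{itemize}
The resulting digraph is $d$-regular and has no loops. The cells contain $d^3m=o(n)$ vertices in total. We choose $\ell$ so that $\ell d+d^3m=n$.

Let $X$ be the signed adjacency matrix. Call a cell \emph{blocked} if the rows $u_1$ and $u_2$ of $X$ are equal, and the two edges entering the cell have opposite signs. Cells are blocked independently, each with probability $2^{-d-1}$. So with probability at least $1-d^2e^{-d}$, every chain contains a blocked cell.

On this event, let $E$ be the part of $X$ supported on the edges entering blocked cells. Each row of $E$ is a combination of vectors $\mathbf e_{u_1}-\mathbf e_{u_2}$ belonging to blocked cells, so $EX=0$. The rows of $E$ indexed by the vertices $u_1,u_2$ vanish, so $E^2=0$. For $\zeta\ne0$ we therefore have $\zeta-X+E=(I+E/\zeta)(\zeta-X)$ and $\det(I+E/\zeta)=1$. Thus $X$ and $X-E$ have the same characteristic polynomial.

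In the digraph of $X-E$ every chain is cut, so no vertex of a layer lies on a directed cycle. Hence at least $\ell d=n-o(n)$ eigenvalues vanish. \qed

\begin{remark}\label{rmk:zero}
The same digraph shows that Theorem \ref{thm:main} cannot be extended to weights that may vanish. We include this observation only to explain the hypothesis. Let the weights equal $0$ with probability $\frac12$ and $\pm\sqrt2$ otherwise, and use chains of $m=\lceil10\log d\rceil$ cells. With probability $1-o(1)$, each chain contains a cell whose two entering edges both have weight zero. If $d^3\log d=o(n)$, then almost every vertex lies on no directed cycle. After a diagonal perturbation, the corresponding eigenvalues are simply the diagonal entries, and the ESD still tends to $\delta_0$.
\end{remark}

\end{document}
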